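\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent \textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{A short existence proof for ergodic BSDEs\\ driven by $G$-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Wang proved that ergodic BSDEs driven by $G$-Brownian motion are solvable under a strong dissipativity condition. We give a short proof of their theorem. First, two solutions in finite horizon are compared under a single probability measure, chosen so that one of the two decreasing $G$-martingales vanishes. Then Schauder's theorem gives a stationary point of the finite horizon semigroup, which solves the ergodic equation. The proof needs no extended $G$-expectation space, no discounted equation and no passage to the limit in $(Z,K)$. The same estimate gives the uniqueness of the ergodic constant and the large time behaviour of the associated parabolic PDE.
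\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30

\section{Introduction}

Nonlinear backward stochastic differential equations (BSDEs) go back to Pardoux and Peng \cite{PP}. Building on the infinite horizon theory of Briand and Hu \cite{BH}, Fuhrman, Hu and Tessitore \cite{FHT} introduced ergodic BSDEs, in which a real number $\lambda$ is one of the unknowns. They obtained a solution by adding a discount to the equation and letting the discount tend to zero. This has become the usual construction (see, e.g., \cite{DHT,R}).

In Peng's $G$-expectation framework \cite{P}, BSDEs in finite horizon were solved by Hu, Ji, Peng and Song \cite{HJPS,HJPS1}. Their solutions have a third component $K$, a decreasing $G$-martingale. Hu and Wang \cite{HW} then considered the ergodic $G$-BSDE ($G$-EBSDE)
\begin{align}\label{E}
Y_s=Y_T&+\int_s^T[f(X^x_r,Z_r)+\gamma^1\lambda]dr+\int_s^T[g_{ij}(X^x_r,Z_r)+\gamma^2_{ij}\lambda]d\langle B^i,B^j\rangle_r\nonumber\\
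&-\int_s^TZ_rdB_r-(K_T-K_s),\qquad 0\le s\le T<\infty.
\end{align}
Here $X^x$ is a $G$-diffusion started at $x$, and the number $\gamma^1$ and the symmetric matrix $\gamma^2$ satisfy $\gamma^1+2G(\gamma^2)<0$. Their main theorem \cite[Theorem 5.3]{HW} states that, under strong dissipativity, \eqref{E} has a solution $(Y,Z,K,\lambda)$ with $|Y_s|\le M|X^x_s|$.

The proof in \cite{HW} has several stages. The generators are linearized up to an error, so that the coefficients remain in the $G$-spaces, and the linear equation is solved in an enlarged $\tilde G$-expectation space. This gives the well-posedness of discounted equations in infinite horizon. Weighted estimates in the enlarged space then give a Lipschitz bound and a Markov property for these equations. Finally the discount is removed, and stability estimates yield the convergence of $Z$ and $K$. Later work on infinite horizon and ergodic equations includes \cite{HSW,KP,LSW} and the work of Sun and Wang described in \cite{LSW}. The infinite horizon theory in \cite{HSW,LSW} again proceeds through linearization and explicit solutions of linear equations.

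The purpose of this paper is to prove the theorem of Hu and Wang without these stages. There are two steps.
\begin{enumerate}
\item To bound $Y_0-Y_0'$ from above, it suffices to work under one measure of the family representing $\E$, namely one under which $K_T=0$. The other term $K'_T$ has the favourable sign under every measure. So the classical Girsanov theorem applies, and its kernel only has to be bounded and progressively measurable.
\item The resulting estimate shows that the finite horizon solution operators preserve a fixed Lipschitz bound and decrease strictly in $\lambda$. Schauder's theorem then gives a pair $(v,\lambda)$ such that these operators fix $v$. The processes $Z$ and $K$ are simply those of the finite horizon equation with terminal function $v$.
\end{enumerate}
From the theory of $G$-BSDEs we use only the well-posedness and the Markov property in finite horizon. No result of \cite{HW} and no comparison theorem is used.

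Each ingredient has a precedent. Measures with $E_P[K_T]=0$ are the reference probabilities of Hu and Ji \cite{HJ} in their maximum principle, and they correspond to the minimality condition of Soner, Touzi and Zhang \cite{STZ}. Lipschitz bounds obtained from Girsanov's theorem and dissipativity appear in \cite{FHT,R}, and Lemma \ref{key} plays the role of \cite[Lemmas 4.1 and 4.2]{HW}. Solving an ergodic equation through a fixed point of its semigroup is Fathi's method for the weak KAM theorem \cite{F}. Conforti \cite[Section 3.5]{C} uses Schauder's theorem in this way for second order HJB equations. Our contribution is to combine these ideas for \eqref{E}, where $\lambda$ multiplies $d\langle B\rangle$ and so cannot be treated as an additive constant.

Section 2 collects the assumptions and the quoted results. The estimate is proved in Section 3 and the main theorem in Section 4. Section 5 gives applications. The appendix, which is not needed for the main theorem, shows that the same choice of measure also gives the infinite horizon theorem of \cite{HW}.

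\section{Preliminaries}

We use the standard notation of \cite{HJPS,P} and sum over repeated indices. Let $B$ be the canonical process on $\Omega=C_0([0,\infty);\R^d)$, and let $\mathbb S_d$ be the set of symmetric $d\times d$ matrices. The function $G:\mathbb S_d\to\R$ is sublinear and, for some $0<\underline\sigma^2\le\bar\sigma^2<\infty$,
\[
\tfrac12\underline\sigma^2\tr[A-A']\le G(A)-G(A')\le\tfrac12\bar\sigma^2\tr[A-A']\qquad\text{for }A\ge A'.
\]
The $G$-expectation is denoted by $\E$. The set $\mathfrak S^2_G(0,T)$ consists of the triples $(Y,Z,K)$ such that $Y\in S^2_G(0,T)$, $Z\in M^2_G(0,T;\R^{1\times d})$, and $K$ is a decreasing $G$-martingale with $K_0=0$ and $K_T\in L^2_G(\Omega_T)$. We put $\mathfrak S^2_G(0,\infty)=\bigcap_T\mathfrak S^2_G(0,T)$. Elements of $S^2_G(0,T)$ have continuous paths quasi-surely (q.s.).

\begin{theorem}[\cite{DHP,P,STZ0}]\label{rep}
There is a weakly compact set $\mathcal P$ of probability measures on $\Omega$ such that
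\[
\E[\xi]=\max_{P\in\mathcal P}E_P[\xi]\qquad\text{for every }\xi\in L^1_G(\Omega).
\]
Under each $P\in\mathcal P$, the process $B$ is a continuous martingale, the $G$-It\^o integrals agree with the classical ones, and $d\langle B\rangle_s=a_sds$, where
\begin{equation}\label{a}
\tr[Aa_s]\le2G(A)\qquad\text{for all }A\in\mathbb S_d.
\end{equation}
\end{theorem}

The maximum is attained because $P\mapsto E_P[\xi]$ is, on $\mathcal P$, a uniform limit of weakly continuous functions. Taking $A=\pm ee^{\top}$, $e\in\R^d$, in \eqref{a} gives $\underline\sigma^2I\le a_s\le\bar\sigma^2I$. In particular $|a^{ij}_s|\le\bar\sigma^2$. Under a fixed $P$ we use the usual augmentation $(\mathcal F_s)$ of the natural filtration.

\begin{theorem}[\cite{HJPS}]\label{wp}
Let $p>2$ and $\xi\in L^p_G(\Omega_T)$. Let $f$ and $g_{ij}=g_{ji}$ be functions of $(s,\omega,y,z)$ which are uniformly Lipschitz in $(y,z)$ and belong to $M^p_G(0,T)$ for each $(y,z)$. Then the equation
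\begin{equation}\label{fin}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds+\int_t^Tg_{ij}(s,Y_s,Z_s)d\langle B^i,B^j\rangle_s-\int_t^TZ_sdB_s-(K_T-K_t)
\end{equation}
has exactly one solution in $\mathfrak S^2_G(0,T)$.
\end{theorem}

We now describe the data of \eqref{E}. The forward equation is
\[
X^x_s=x+\int_0^sb(X^x_r)dr+\int_0^sh_{ij}(X^x_r)d\langle B^i,B^j\rangle_r+\int_0^s\sigma(X^x_r)dB_r,
\]
with $b,h_{ij}:\R^n\to\R^n$ and $\sigma:\R^n\to\R^{n\times d}$. The generators $f,g_{ij}$ are real functions of $(x,z)$. We write $\Delta\phi=\phi(x)-\phi(x')$ for $\phi=b,h_{ij},\sigma$, and keep the labels of \cite{HW}.
\begin{description}
\item[(B1)] $h_{ij}=h_{ji}$ and $g_{ij}=g_{ji}$.
\item[(B2)] For some $L,\alpha_1,\alpha_2>0$, we have $|\Delta b|+\sum_{i,j}|\Delta h_{ij}|\le L|x-x'|$, $|\Delta\sigma|\le\alpha_1|x-x'|$ and
\[
|f(x,z)-f(x',z')|+\sum_{i,j}|g_{ij}(x,z)-g_{ij}(x',z')|\le L|x-x'|+\alpha_2|z-z'|.
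\]
\item[(B4)] For some $\eta>0$,
\[
\langle x-x',\Delta b\rangle+G\big(\Delta\sigma^{\top}\Delta\sigma+2(\langle x-x',\Delta h_{ij}\rangle)_{i,j}\big)\le-\eta|x-x'|^2.
\]
\item[(B5)] $\eta>(1+\bar\sigma^2)\alpha_1\alpha_2$.
\end{description}
These conditions hold throughout Sections 2--5. In \cite{HW}, (B1) also requires $f(\cdot,0)$ and $g_{ij}(\cdot,0)$ to be bounded, which we do not need. Condition (B3) there concerns discounted equations only. Set
\[
\ell=\max(1,\bar\sigma^2),\qquad\delta=\eta-\ell\alpha_1\alpha_2>0,\qquad M=\ell L/\delta,
\]
\[
\kappa=-\gamma^1-2G(\gamma^2)>0,\qquad\rho(r)=\gamma^1r+2G(r\gamma^2)\quad(r\in\R).
\]
The function $\rho$ is continuous, and $\rho(r)=-\kappa r$ for $r\ge0$.

The process $X^x$ has continuous paths and belongs to $M^p_G(0,T)$, with $X^x_T\in L^p_G(\Omega_T)$, for all $p\ge2$ and $T>0$ (see \cite{HJPS1,P}). Fix $\lambda\in\R$ and a Lipschitz function $\varphi$. By Theorem \ref{wp}, equation \eqref{E} on $[0,T]$ with $Y_T=\varphi(X^x_T)$ has a unique solution $(Y,Z,K)$. The value $Y_0$ is deterministic, and we define
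\[
S^\lambda_T\varphi(x):=Y_0,\qquad S^\lambda_0\varphi:=\varphi .
\]
Since the coefficients do not depend on time, the finite horizon Markov property reads as follows.

\begin{theorem}[{\cite[Section 4]{HJPS1}}]\label{markov}
For each $s\in[0,T]$, this solution satisfies $Y_s=(S^\lambda_{T-s}\varphi)(X^x_s)$ q.s.
\end{theorem}

\section{An estimate under a single probability}

The following lemma is the only stochastic estimate needed for the main theorem.

\begin{lemma}\label{key}
Let $(Y,Z,K)$ and $(Y',Z',K')$ in $\mathfrak S^2_G(0,T)$ solve \eqref{E} on $[0,T]$, with parameters $(x,\lambda)$ and $(x',\lambda')$ respectively. Then there is a probability $Q$, equivalent to some $P\in\mathcal P$, such that
\begin{align}
&Y_0-Y'_0\le E_Q[Y_T-Y'_T]+M(1-e^{-\delta T})|x-x'|+T\rho(\lambda-\lambda'),\label{k1}\\
&E_Q[|X^x_T-X^{x'}_T|]\le e^{-\delta T}|x-x'|,\label{k2}\\
&E_Q[1+|X^x_T|^2]\le C(1+|x|^2).\label{k3}
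\end{align}
The constant $C$ depends only on $G,b,h,\sigma$ and the constants in \emph{(B2)} and \emph{(B4)}.
\end{lemma}

\begin{proof}
Put $\hat X=X^x-X^{x'}$, $\hat Y=Y-Y'$ and $\hat Z=Z-Z'$.

\textbf{Choice of the measure.} Since $\E[K_T]=K_0=0$, Theorem \ref{rep} gives $P\in\mathcal P$ with $E_P[K_T]=0$. As $K_T\le0$, we have $K_T=0$, $P$-a.s. We work under this $P$. Let
\[
F_s(x,z)=f(x,z)+g_{ij}(x,z)a^{ij}_s,\qquad\theta_s=\ell\alpha_2\frac{\hat Z_s^{\top}}{|\hat Z_s|}\mathbf 1_{\{\hat Z_s\ne0\}}.
\]
By (B2) and $|a^{ij}_s|\le\bar\sigma^2$,
\begin{equation}\label{lin}
F_s(X^x_s,Z_s)-F_s(X^{x'}_s,Z'_s)\le\ell L|\hat X_s|+\hat Z_s\theta_s .
\end{equation}
The martingale $N=\int_0^\cdot(a_s^{-1}\theta_s)^{\top}dB_s$ has bounded quadratic variation on $[0,T]$. Hence $dQ=\exp(N_T-\frac12\langle N\rangle_T)dP$ defines a probability whose density is in $L^2(P)$. By Girsanov's theorem, $W=B-\int_0^\cdot\theta_sds$ is a $Q$-martingale with $d\langle W\rangle_s=a_sds$.

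\textbf{The forward equation.} Both $X^x$ and $X^{x'}$ solve $dX_s=\beta_s(X_s)ds+\sigma(X_s)dW_s$, where $\beta_s=b+h_{ij}a^{ij}_s+\sigma\theta_s$. By \eqref{a}, (B4) and $|\theta_s|\le\ell\alpha_2$, for all $p,q\in\R^n$,
\begin{align}\label{diss}
&2\langle p-q,\beta_s(p)-\beta_s(q)\rangle+\tr\big[(\sigma(p)-\sigma(q))^{\top}(\sigma(p)-\sigma(q))a_s\big]\nonumber\\
&\qquad\le(-2\eta+2\ell\alpha_1\alpha_2)|p-q|^2=-2\delta|p-q|^2 .
\end{align}
By It\^o's formula, $e^{2\delta s}|\hat X_s|^2$ is a nonnegative local $Q$-supermartingale, hence a supermartingale. Thus
\begin{equation}\label{contr}
E_Q[|\hat X_s|]\le E_Q[|\hat X_s|^2]^{1/2}\le e^{-\delta s}|x-x'|,\qquad 0\le s\le T,
\end{equation}
which contains \eqref{k2}. Next take $q=0$ in \eqref{diss}. Since $a_s$ and $\beta_s(0)$ are bounded and $\sigma$ is Lipschitz, there are constants $c_0,c$, depending only on the data listed in the lemma, with
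\[
2\langle p,\beta_s(p)\rangle+\tr[\sigma(p)^{\top}\sigma(p)a_s]\le-2\delta|p|^2+c_0(1+|p|)\le-\delta|p|^2+c .
\]
So $e^{\delta s}(|X^x_s|^2-c/\delta)$ is a local $Q$-supermartingale, bounded below on $[0,T]$. It follows that $E_Q[|X^x_T|^2]\le|x|^2+c/\delta$, which gives \eqref{k3}.

\textbf{The backward equation.} By \eqref{a}, $(\lambda-\lambda')(\gamma^1+\tr[\gamma^2a_s])\le\rho(\lambda-\lambda')$. Subtract the two equations and use \eqref{lin} and $K'_T-K_T=K'_T\le0$. This gives
\[
\hat Y_0\le\hat Y_T+\ell L\int_0^T|\hat X_s|ds+T\rho(\lambda-\lambda')-\int_0^T\hat Z_sdW_s,\qquad Q\text{-a.s.}
\]
The variables $\hat Y_T$ and $(\int_0^T|\hat Z_s|^2ds)^{1/2}$ lie in $L^2(P)\subset L^1(Q)$. By the Burkholder--Davis--Gundy inequality, the stochastic integral therefore has zero mean under $Q$. Taking $E_Q$ and using \eqref{contr}, we obtain \eqref{k1}.
\end{proof}

\section{Ergodic BSDEs driven by $G$-Brownian motion}

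We work in the Banach space of continuous functions $\varphi$ on $\R^n$ with finite norm
\[
\|\varphi\|=\sup_{x\in\R^n}\frac{|\varphi(x)|}{1+|x|^2}.
\]
Let $\mathcal L$ be the set of $M$-Lipschitz functions that vanish at $0$. It is convex. It is also compact, by the Arzel\`a--Ascoli theorem and the bound $|\varphi(x)|\le M|x|$.

\begin{lemma}\label{sg}
Let $\varphi,\psi$ be $M$-Lipschitz, $s,t>0$ and $\lambda,\lambda'\in\R$. Then
\begin{description}
\item[(i)] $S^\lambda_t\varphi$ is $M$-Lipschitz, and $S^\lambda_{t+s}\varphi=S^\lambda_t(S^\lambda_s\varphi)$;
\item[(ii)] $S^\lambda_t\varphi(x)-S^{\lambda'}_t\psi(x)\le C(1+|x|^2)\|\varphi-\psi\|+t\rho(\lambda-\lambda')$ for all $x\in\R^n$.
\end{description}
In particular, $(\lambda,\varphi)\mapsto S^\lambda_t\varphi$ is continuous on $\R\times\mathcal L$ for the norm $\|\cdot\|$.
\end{lemma}

\begin{proof}
By \eqref{k1} and \eqref{k2},
\[
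S^\lambda_t\varphi(x)-S^\lambda_t\varphi(x')\le Me^{-\delta t}|x-x'|+M(1-e^{-\delta t})|x-x'|=M|x-x'|.
\]
By Theorem \ref{markov}, the solution on $[0,t+s]$ with terminal function $\varphi$ restricts to the solution on $[0,t]$ with terminal function $S^\lambda_s\varphi$. This proves (i). Part (ii) follows from \eqref{k1} with $x=x'$ and from \eqref{k3}. Exchanging $(\lambda,\varphi)$ and $(\lambda',\psi)$ in (ii) gives the continuity.
\end{proof}

\medskip
We can now prove the main theorem.

\begin{theorem}\label{main}
Assume \emph{(B1), (B2), (B4)} and \emph{(B5)}. There exist $\lambda\in\R$ and $v\in\mathcal L$ such that, for every $x\in\R^n$, the $G$-EBSDE \eqref{E} has a solution $(Y^x,Z^x,K^x,\lambda)\in\mathfrak S^2_G(0,\infty)\times\R$ with $Y^x_s=v(X^x_s)$. In particular, $|Y^x_s|\le M|X^x_s|$.
\end{theorem}

\begin{proof}
\textbf{Step 1: choice of the constant.} Fix $t>0$ and $\varphi\in\mathcal L$. By Lemma \ref{sg}, the function $\lambda\mapsto S^\lambda_t\varphi(0)$ is continuous and decreases at rate at least $\kappa t$. So it has exactly one zero, which we call $\Lambda_t(\varphi)$. If $\Lambda_t(\varphi)\ge\Lambda_t(\psi)$, then Lemma \ref{sg}(ii) at $x=0$ gives
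\[
0\le C\|\varphi-\psi\|-\kappa t\big(\Lambda_t(\varphi)-\Lambda_t(\psi)\big).
\]
Hence $\Lambda_t$ is continuous on $\mathcal L$.

\textbf{Step 2: a stationary function.} By Step 1 and Lemma \ref{sg}, the map $\varphi\mapsto S^{\Lambda_t(\varphi)}_t\varphi$ is a continuous map of the compact convex set $\mathcal L$ into itself. By Schauder's theorem, its set $\mathcal L_t$ of fixed points is nonempty, and this set is compact.

If $\varphi\in\mathcal L_t$ and $\lambda=\Lambda_t(\varphi)$, then $S^\lambda_{2t}\varphi=\varphi$ by Lemma \ref{sg}(i). Since $\varphi(0)=0$, this means that $\Lambda_{2t}(\varphi)=\lambda$ and $\varphi\in\mathcal L_{2t}$. The sets $\mathcal L_{2^{-k}}$, $k\ge0$, therefore decrease and have a common point $v$, and $\lambda:=\Lambda_{2^{-k}}(v)$ does not depend on $k$. By Lemma \ref{sg}(i) again,
\[
S^\lambda_tv=v\qquad\text{for every dyadic }t\ge0.
\]

\textbf{Step 3: the solution.} For each integer $m\ge1$, let $(Y^m,Z^m,K^m)$ solve \eqref{E} on $[0,m]$ with this $\lambda$ and with terminal value $v(X^x_m)$. For dyadic $s\le m$, Theorem \ref{markov} gives
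\[
Y^m_s=(S^\lambda_{m-s}v)(X^x_s)=v(X^x_s)\quad\text{q.s.}
\]
By continuity of the paths, $Y^m=v(X^x)$ on $[0,m]$ q.s. In particular $Y^{m+1}_m=v(X^x_m)$. By the uniqueness in Theorem \ref{wp}, the triple with index $m+1$ extends the one with index $m$. Together these triples form the required solution.
\end{proof}

\begin{remark}{\upshape
The proof uses (B5) only through the weaker inequality $\eta>\max(1,\bar\sigma^2)\alpha_1\alpha_2$. Our $M$ is smaller than the constant $(1+\bar\sigma^2)L/(\eta-(1+\bar\sigma^2)\alpha_1\alpha_2)$ obtained in \cite{HW}.}
\end{remark}

Lemma \ref{key} also gives the uniqueness of $\lambda$, which \cite[Theorem 5.8]{HW} proves for solutions of linear growth.

\begin{theorem}
Suppose that, for some $x$, $(Y',Z',K',\lambda')\in\mathfrak S^2_G(0,\infty)\times\R$ solves \eqref{E} and $|Y'_s|\le c(1+|X^x_s|^2)$ for all $s$, with a constant $c$. Then $\lambda'=\lambda$.
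\end{theorem}

\begin{proof}
Apply Lemma \ref{key} to this solution and that of Theorem \ref{main}, taking first the one with the larger ergodic constant. For every $T>0$,
\[
\kappa T|\lambda-\lambda'|\le|Y^x_0-Y'_0|+E_Q[|Y^x_T-Y'_T|]\le|Y^x_0-Y'_0|+(M+c)C(1+|x|^2).
\]
Now let $T\to\infty$.
\end{proof}

\section{Applications}

We recover two consequences drawn in \cite[Theorems 5.6 and 6.1]{HW}. For a smooth function $w$, set
\[
\mathcal H^\lambda[w]=G\Big(\sigma^{\top}D^2w\,\sigma+2\big(\langle Dw,h_{ij}\rangle+g_{ij}(x,Dw\,\sigma)\big)_{i,j}+2\lambda\gamma^2\Big)+\langle b,Dw\rangle+f(x,Dw\,\sigma)+\gamma^1\lambda .
\]
By the Feynman--Kac formula \cite[Theorem 4.5]{HJPS1}, for Lipschitz $\varphi$ the function $u(t,x)=S^\lambda_t\varphi(x)$ is the viscosity solution of $\partial_tu=\mathcal H^\lambda[u]$ with $u(0,\cdot)=\varphi$. Theorem \ref{main} shows that $S^\lambda_tv=v$ for all $t\ge0$. Hence $(v,\lambda)$ solves the ergodic PDE $\mathcal H^\lambda[v]=0$ in the viscosity sense. The next result describes the large time behaviour.

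\begin{theorem}
Let $\gamma^1=-1$ and $\gamma^2=0$, let $(v,\lambda)$ be given by Theorem \ref{main}, and let $u(t,x)=S^0_t\varphi(x)$ with $\varphi$ Lipschitz. There is a constant $C'$ such that
\[
|u(T,x)-\lambda T-v(x)|\le C'(1+|x|)\qquad\text{for all }T>0,\ x\in\R^n.
\]
\end{theorem}

\begin{proof}
Here $u(T,x)-\lambda T=S^\lambda_T\varphi(x)$ and $v(x)=S^\lambda_Tv(x)$. By \eqref{k1}, applied in the appropriate order, the left side is at most $E_Q[|\varphi-v|(X^x_T)]$. Since $\varphi-v$ has linear growth, the claim follows from \eqref{k3} and the Cauchy--Schwarz inequality.
\end{proof}

\appendix
\section{$G$-BSDEs with infinite horizon}

The well-posedness theorem \cite[Theorem 3.6]{HW} was not used above, but it has its own interest. We show that the choice of measure in Lemma \ref{key} reduces it to the classical argument of \cite{BH}. In this appendix $f$ and $g=(g_{ij})$ are functions of $(s,\omega,y,z)$. They satisfy the hypotheses of Theorem \ref{wp} for every $T$, and $L_1$ denotes a Lipschitz constant for the sum of the increments, as in (B2).

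\begin{theorem}
Suppose that $|f(s,0,0)|+\bar\sigma^2\sum_{i,j}|g_{ij}(s,0,0)|\le L_2$ and that, for some $\mu>0$,
\[
(f(s,y,z)-f(s,y',z))(y-y')+2G\big((g(s,y,z)-g(s,y',z))(y-y')\big)\le-\mu|y-y'|^2 .
\]
Then exactly one $(Y,Z,K)\in\mathfrak S^2_G(0,\infty)$ with $Y$ bounded satisfies \eqref{fin} with $\xi=Y_T$ for every $T$.
\end{theorem}

\begin{proof}
Let $(Y,Z,K)$ and $(Y',Z',K')$ be solutions on $[0,T]$ with $|Y_T-Y'_T|\le c$. We allow each of them to have either the generators $(f,g)$ or the centred generators $(f-f(\cdot,0,0),g-g(\cdot,0,0))$. Put $\varepsilon=0$ if they have the same generators and $\varepsilon=1$ otherwise. We claim that, for $t\le T$,
\begin{equation}\label{inf}
|Y_t-Y'_t|\le y_t:=ce^{-\mu(T-t)}+\varepsilon L_2/\mu\quad\text{q.s.}
\end{equation}

Write $\hat Y=Y-Y'$, $\hat Z=Z-Z'$ and $\zeta=(\hat Y_t-y_t)^+$. Since $K$ is a $G$-martingale, $\E[\zeta+K_T-K_t]=\E[\zeta]$. Take $P\in\mathcal P$ attaining the left side. As $E_P[\zeta]\le\E[\zeta]$ and $K_T\le K_t$, we have $E_P[\zeta]=\E[\zeta]$, and $K$ is constant on $[t,T]$, $P$-a.s.

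Let $F_s=f(s,\cdot)+g_{ij}(s,\cdot)a^{ij}_s$. Put $p_s=(F_s(Y_s,Z_s)-F_s(Y'_s,Z_s))/\hat Y_s$ if $\hat Y_s\ne0$, and $p_s=-\mu$ otherwise. Then $p$ is bounded, and $p_s\le-\mu$ by \eqref{a}. Define $\theta,Q,W$ as in Lemma \ref{key}, with $L_1$ in place of $\alpha_2$. The difference of the two drivers is at most $p_s\hat Y_s+\hat Z_s\theta_s+\varepsilon L_2$. With $R_s=\exp(\int_t^sp_rdr)\le e^{-\mu(s-t)}$, It\^o's formula and $dK'\le0$ give
\[
\hat Y_t\le R_T\hat Y_T+\varepsilon L_2\int_t^TR_sds-\int_t^TR_s\hat Z_sdW_s\le y_t-\int_t^TR_s\hat Z_sdW_s .
\]
Conditioning on $\mathcal F_t$ under $Q$ shows that $\zeta=0$, $P$-a.s. Hence $\E[\zeta]=0$, and \eqref{inf} follows by symmetry.

\textbf{Uniqueness.} Letting $T\to\infty$ in \eqref{inf} with $\varepsilon=0$ shows that two bounded solutions have the same $Y$. By Theorem \ref{wp} they have the same $(Z,K)$.

\textbf{Existence.} Let $Y^m$ be the first component of the solution on $[0,m]$ with terminal value $0$. The zero triple solves the centred equation, so \eqref{inf} gives $|Y^m_t|\le L_2/\mu$. Applied again, it gives
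\[
|Y^{m'}_t-Y^m_t|\le(L_2/\mu)e^{-\mu(m-t)},\qquad t\le m\le m'.
\]
So $Y^m_t$ converges, uniformly outside a polar set, to some $\xi_t\in L^1_G(\Omega_t)$ with $|\xi_t|\le L_2/\mu$. Being bounded, $\xi_t$ lies in every $L^p_G(\Omega_t)$. For each integer $k$, solve \eqref{fin} on $[0,k]$ with terminal value $\xi_k$. Comparing with $Y^m$ by \eqref{inf} and letting $m\to\infty$, we see that the first component equals $\xi_t$ at each $t\le k$. By Theorem \ref{wp} these solutions extend one another, and they form a solution with $Y$ bounded.
\end{proof}

\end{document}
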